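\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\io}{\int_\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title{\bf Chemotaxis--Stokes system with porous medium diffusion and oxygen supply through the boundary: global boundedness for every $m>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bacterial suspensions described by chemotaxis--fluid systems, oxygen enters through the boundary. For the three-dimensional chemotaxis--Stokes system with porous medium diffusion $\Delta n^m$, however, large-data boundedness in the whole range $m>1$ has been known only when the boundary is impermeable to oxygen. If the oxygen concentration is prescribed there, the usual entropy structure is lost, and the available results require $m$ to stay away from $1$.

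We prove that global bounded weak solutions exist for every $m>1$, under Dirichlet or Robin conditions for the signal, or a combination of these on different boundary components. The domain need not be convex, the initial and boundary data may be arbitrarily large, and there is no logistic damping. For $1<m\le2$ the solutions are strong at positive times. The proof adapts the weighted second-order energy method that Jin introduced for $p$-Laplacian diffusion. We apply a weighted Rellich identity to the velocity potential of the cells, with a weight that separates high densities from low ones. The resulting estimate is coupled only with the material and tangential derivatives of the signal, which do not see the steep normal profile of the oxygen boundary layer.
\end{abstract}

\section{Introduction}

Aerobic bacteria such as \emph{Bacillus subtilis} swim towards the oxygen that they consume. Since they are denser than water, they also set the surrounding fluid in motion. Tuval et al.\ \cite{Tuval} modelled this interaction, and Di Francesco, Lorz and Markowich \cite{DLM} proposed porous medium diffusion to account for the finite size of the cells. When fluid inertia is neglected, one arrives at
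\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot\big(n\chi(c)\nabla c\big),\\
&c_t+u\cdot\nabla c=\Delta c-nf(c),\\
&u_t+\nabla\pi=\Delta u+n\nabla\phi,\qquad \dv u=0.
\end{aligned}\right.
\end{equation}
Here $n$ is the cell density, $c$ is the oxygen concentration, and $u$ and $\pi$ are the velocity and pressure of the fluid. The prototype is $\chi\equiv1$, $f(c)=c$.

The boundary condition for $c$ is an essential part of the model. In \cite{Tuval} the concentration is held at its saturation value on the interface with the air, and this supply sustains the observed accumulation layers and plumes. Exchange at a finite rate leads to a Robin condition \cite{Braukhoff}. Most of the theory nevertheless concerns the condition $\partial_\nu c=0$, under which the oxygen is simply used up.

For that Neumann problem the slow diffusion range is well understood. In the plane, bounded solutions exist for all $m>1$ \cite{TW12}. In three dimensions, locally bounded solutions were found for $m>\frac87$ \cite{TW13}, and bounded ones for $m>\frac76$ \cite{W15} and then $m>\frac98$ \cite{W18}. Winkler \cite{W22} and Jin \cite{Jin21} finally reached every $m>1$. Jin \cite{Jin26} has recently obtained the corresponding result for $p$-Laplacian diffusion with any $p>2$. For linear diffusion, Shi, Wang and Yang proved global regularity in $\mathbb R^3$ \cite{SWY1} and, without fluid, in bounded domains with Neumann conditions \cite{SWY2}. A basic tool in this theory is an entropy inequality for $\int n\ln n+\frac12\int|\nabla c|^2/c$.

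When oxygen is supplied through the boundary, this inequality acquires boundary integrals of unfavourable sign, and much less is known. The three-dimensional theorems of Wu and Xiang \cite{WuXiang} for the Dirichlet condition, and of Tian and Xiang \cite{TianXiang} for a Robin condition, both assume $m>\frac76$. So does the weak solution theory of Black and Winkler \cite{BW} for the Navier--Stokes version. For linear diffusion and Dirichlet data there are generalized solutions \cite{WWX}, and weak solutions in the presence of logistic damping \cite{BlackWu}. Further results concern time-periodic solutions of a related problem \cite{YeJin}, or replace the signal equation by an elliptic one \cite{KimAhn,W26}. As Winkler records in \cite[Section 1]{W26}, the boundedness results for the fully parabolic problem with Dirichlet or Robin conditions all need a stronger hypothesis than $m>1$.

We show that $m>1$ is sufficient. Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outward unit normal $\nu$. Let $\partial\Omega$ be the disjoint union of $\Gamma_D$ and $\Gamma_R$, each of which is a possibly empty union of connected components of $\partial\Omega$. We consider \eqref{sys} in $Q=\Omega\times(0,\infty)$ with
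\begin{equation}\label{bc}
\left\{\begin{aligned}
&\big(\nabla n^m-n\chi(c)\nabla c\big)\cdot\nu=0,\quad u=0 &&\text{on }\partial\Omega,\\
&c=c_* &&\text{on }\Gamma_D,\\
&\partial_\nu c=\kappa(c_*-c) &&\text{on }\Gamma_R,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{ic}
(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}

\medskip
\noindent{\bf $\bullet$ Methodology: second-order energies in the presence of a boundary layer.}

Our starting point is the method of \cite{Jin26}, which has a precursor in \cite{Jin21}. Instead of iterating $L^q$ estimates, Jin differentiates a weighted gradient functional of $n$ and extracts a Hessian dissipation by a weighted Rellich identity. The boundary term in this identity is lowered in order by tangential differentiation and absorbed by a trace inequality. The estimate is then coupled with those for $\int|\Delta c|^2$ and $\int|\nabla c|^4$. To close it, the domain is split into a part where the nonlinear diffusion is strong enough to absorb the mixed terms, and a part where these terms are of lower order.

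None of these functionals is suited to the Dirichlet problem. Heuristically, where $n$ is large near $\Gamma_D$ the signal has the profile $c_*\exp(-\sqrt n\operatorname{dist}(x,\partial\Omega))$. Thus $\partial_\nu c$ has size $\sqrt n$ and $\Delta c$ has size $n$, and consumption does not make them decay. Moreover $\nabla n$ is no longer tangent to the boundary. We keep the scheme of \cite{Jin26}, but apply it to other quantities.

\medskip
{\bf (i) The density estimate (Lemmas \ref{L:rellich}--\ref{L:density}).}
The first equation of \eqref{sys} can be written as
\[
n_t+u\cdot\nabla n=\nabla\cdot(n\nabla g),\qquad g=\frac m{m-1}n^{m-1}-\int_0^c\chi ,
\]
and $\partial_\nu g=0$ whatever condition is imposed on $c$. We therefore differentiate $\int n|\nabla g|^2$. This is the entropy dissipation familiar from the gradient flow theory of the porous medium equation \cite{Otto,CJMTU}. The classical weight $n^m$ in the Rellich identity would leave an uncontrolled term containing $\nabla c$. We use a weight that equals $n^m$ at low densities but depends on $g$ alone at high densities. Up to lower-order terms, the spatial gradient of $c$ then enters only through
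\[
\io n^{2-m}(\nabla c\cdot\nabla g)^2 .
\]

\medskip
{\bf (ii) The coupling with the signal (Lemmas \ref{L:N}--\ref{L:z}).}
We split $\nabla c\cdot\nabla g$ into normal and tangential parts. The normal part contains the factor $\nu\cdot\nabla g$, which vanishes on $\partial\Omega$. A Caccioppoli inequality controls it, with a constant that is small at high densities. What remains involves only the tangential derivatives of $c$ and its material derivative. (The use of material derivatives and of an effective flux is reminiscent of Hoff's estimates for compressible flow \cite{Hoff}.) After subtraction of the boundary data, these derivatives vanish on $\Gamma_D$. Consumption damps them at a rate proportional to $n$, whereas they enter the error terms with the smaller weight $n^{2-m}$. This closes the estimate for any $m>1$.

\begin{assumption}\label{A}
The functions $\chi,f\in C^\infty([0,\infty))$ satisfy $f(0)=0$ and $f'>0$. Moreover $\phi\in W^{1,\infty}(\Omega)$, $0\le\kappa\in C^\infty(\Gamma_R)$, and $0\le c_*\in C^\infty(\partial\Omega\times[0,\infty))$ is bounded together with each of its derivatives. The initial data satisfy $0\le n_0\in L^\infty(\Omega)$ and $c_0,u_0\in W^{2,r}(\Omega)$ for all $r<\infty$, with $c_0\ge0$ and $\dv u_0=0$. Finally, $c_0$ and $u_0$ fulfil their boundary conditions in \eqref{bc} at $t=0$.
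\end{assumption}

Put $Q_1(t)=\Omega\times(t,t+1)$. We call $(n,c,u,\pi)$ a \emph{global bounded weak solution} if the following holds. The functions $c\ge0$ and $u$ belong to $W^{2,1}_r(Q_1(t))$ for all $t\ge0$ and $r<\infty$. They satisfy their equations almost everywhere, as well as their initial and boundary conditions. The function $0\le n\in L^\infty(Q)$ is weakly-$*$ continuous in time, $n^m\in L^2_{loc}([0,\infty);H^1(\Omega))$, and
\begin{equation}\label{weak}
\iint_Q n\varphi_t+\io n_0\varphi(\cdot,0)=\iint_Q\big(\nabla n^m-n\chi(c)\nabla c-nu\big)\cdot\nabla\varphi
\end{equation}
for all $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$.

\begin{theorem}[Main theorem]\label{T}
Let $m>1$ and let Assumption \ref{A} hold. Then \eqref{sys}--\eqref{ic} has a global bounded weak solution. It conserves $\io n$ and satisfies, for every $r\in(1,\infty)$,
\begin{align}
&\sup_{t\ge0}\Big(\|n(t)\|_{L^\infty(\Omega)}+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|u(t)\|_{W^{1,\infty}(\Omega)}\Big)<\infty,\label{T1}\\
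&\sup_{t\ge0}\Big(\|\nabla n^m\|_{L^2(Q_1(t))}+\|(c,u)\|_{W^{2,1}_r(Q_1(t))}+\|\nabla\pi\|_{L^r(Q_1(t))}\Big)<\infty.\label{T2}
\end{align}
If $1<m\le2$, then in addition, for every $\tau>0$,
\begin{equation}\label{T3}
\sup_{t\ge\tau}\Big(\|\nabla n^{m-\frac12}(t)\|_{L^2(\Omega)}+\|\nabla n\|_{L^4(Q_1(t))}+\|(n_t,\Delta n^m)\|_{L^2(Q_1(t))}\Big)<\infty .
\end{equation}
\end{theorem}

\begin{remark}
The principal new case is $\Gamma_D\ne\emptyset$ with $m$ close to $1$. No sign condition on $\chi$ and no structural relation between $\chi$ and $f$ is needed. The Neumann problem is included as the case $\Gamma_D=\emptyset$, $\kappa=0$. We make no claim about uniqueness, about $m=1$, or about Dirichlet and Robin parts that meet on one boundary component.
\end{remark}

\section{Regularized problems and preliminary estimates}

For $\ep\in(0,1)$ let
\[
a(s)=m(s+\ep)^{m-1},\qquad \Phi(s)=\int_0^sa(r)\,dr,\qquad P(s)=\int_1^s\frac{a(r)}r\,dr .
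\]
Then $P$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$. Choose $n_{0\ep},\phi_\ep\in C^\infty(\overline\Omega)$ such that $0<n_{0\ep}\le\|n_0\|_{L^\infty}+1$, the gradients $\nabla\phi_\ep$ are uniformly bounded, and $n_{0\ep}\to n_0$ and $\nabla\phi_\ep\to\nabla\phi$ in $L^1(\Omega)$. We study
\begin{equation}\label{app}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\nabla\cdot\big(a(n)\nabla n-n\chi(c)\nabla c\big),\\
&c_t+u\cdot\nabla c=\Delta c-nf(c),\\
&u_t+\nabla\pi=\Delta u+n\nabla\phi_\ep,\qquad\dv u=0,\\
&\big(a(n)\nabla n-n\chi(c)\nabla c\big)\cdot\nu|_{\partial\Omega}=0,\qquad n|_{t=0}=n_{0\ep},
\end{aligned}\right.
\end{equation}
with the initial and boundary conditions for $c$ and $u$ unchanged. The index $\ep$ is suppressed until we pass to the limit.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item We write $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$ and $\dot v=v_t+u\cdot\nabla v$. Note that $\frac d{dt}\io v=\io\dot v$.
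\item $M=\max\{\|c_0\|_\infty,\sup c_*\}$, $f_0=\min_{[0,M]}f'>0$ and $k_0=2\|n_0\|_\infty+2$. We fix a primitive $X$ of $\chi$ with $X\ge0$ on $[0,M]$, and put $X_0=\max_{[0,M]}X$.
\item We extend $\nu$ to a smooth field on $\overline\Omega$. We extend $c_*$ smoothly to $\overline\Omega\times[0,\infty)$, with bounded derivatives and with $\partial_\nu c_*=0$ on $\partial\Omega$.
\item $C$ denotes positive constants that depend only on $m$, $\Omega$ and the data in Assumption \ref{A}, and never on $\ep$ or the length of the time interval. Dependence on auxiliary parameters is shown by subscripts. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.
\item A \emph{regular solution on $[0,T]$} is a solution of \eqref{app} that is smooth in $\overline\Omega\times(0,T]$ and satisfies $0<n\in C(\overline\Omega\times[0,T])$, $0\le c\le M$, and $c,u\in W^{2,1}_r(\Omega\times(0,T))$ for all $r<\infty$.
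\end{itemize}

A regular solution conserves mass, so that
\begin{equation}\label{mass}
\io n\le\frac{k_0|\Omega|}2,\qquad |\{n(\cdot,t)>k_0\}|\le\frac{|\Omega|}2 .
\end{equation}
The function $w=c-c_*$ is bounded and solves
\begin{equation}\label{w}
\dot w=\Delta w-nf(c)+G,\qquad w|_{\Gamma_D}=0,\qquad(\partial_\nu w+\kappa w)|_{\Gamma_R}=0,
\end{equation}
where $G=\Delta c_*-\partial_tc_*-u\cdot\nabla c_*$.

Let $\Delta_B$ be the Laplacian with the boundary conditions in \eqref{w}, and let $A$ be the Stokes operator. We use the following standard linear estimates.

\begin{lemma}\label{L:lin}
{\rm(i)} For $0<t\le1$ we have $\|\nabla e^{t\Delta_B}v\|_\infty\le Ct^{-1/2}\|v\|_\infty$. If $v\in W^{2,4}(\Omega)$ satisfies the boundary conditions, then also $\|\nabla e^{t\Delta_B}v\|_\infty\le C\|v\|_{W^{2,4}}$.

{\rm(ii)} Let $1\le r<s\le\infty$ and $\frac1r-\frac1s<\frac23$. The solution of the Stokes system with force $F$ and initial value $u_0$ satisfies $\|u(t)\|_s\le C_{r,s}\big(1+\sup_{t'<t}\|F(t')\|_r\big)$.

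{\rm(iii)} For $1<r<\infty$ there is $\lambda_r\in(0,1]$ with the following property. If $v_t+\mathcal Lv=F$, where $\mathcal L=A$ or $\mathcal L=1-\Delta_B$, and $v(0)$ lies in the $L^r$-domain of $\mathcal L$, then for all $t>0$
\[
\int_0^te^{\lambda_rs}\big(\|v_t\|_r^r+\|v\|_{W^{2,r}}^r\big)ds\le C_r\|v(0)\|_{W^{2,r}}^r+C_r\int_0^te^{\lambda_rs}\|F\|_r^r\,ds .
\]
\end{lemma}

For (i) see \cite[Chapter 3]{Lunardi}. Part (ii) follows from the $L^r$--$L^s$ estimates and the exponential decay of the Stokes semigroup \cite{Giga}, with duality when $r=1$. Part (iii) is maximal regularity on the half-line \cite{DHP,GS}, applied to $e^{\lambda_rt/r}v$; the additional term is absorbed if $\lambda_r$ is small.

\begin{lemma}[existence]\label{L:ex}
For all $\ep\in(0,1)$, $R>k_0$ and $T_0>0$ there are $T\in(0,T_0]$ and a regular solution on $[0,T]$ such that $T=T_0$ or $\|n(T)\|_\infty=R$.
\end{lemma}

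\begin{proof}
Given $\tilde n\in C(\overline\Omega\times[0,T_0])$, put $\hat n=\min\{\tilde n_+,R\}$. Solve the Stokes system with force $\hat n\nabla\phi_\ep$, and then the signal equation with $\hat n$ in place of $n$. The constants $0$ and $M$ are a subsolution and a supersolution of the latter, so $0\le c\le M$. Both $u$ and $c$ are bounded in every $W^{2,1}_r$, independently of $\tilde n$.

Next solve the linear zero-flux problem
\[
n_t+u\cdot\nabla n=\nabla\cdot\big(a(\hat n)\nabla n-n\chi(c)\nabla c\big),\qquad n(0)=n_{0\ep}.
\]
It is uniformly parabolic with bounded coefficients. Hence $n\ge0$, and $n$ obeys a H\"older estimate on $\overline\Omega\times[0,T_0]$ that is independent of $\tilde n$ \cite{LSU,Lieberman}. The map $\tilde n\mapsto n$ thus has relatively compact range, and it is continuous because each of the three problems is uniquely solvable. Schauder's theorem gives a fixed point.

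Let $T$ be the first time at which $\|n(t)\|_\infty=R$, or $T=T_0$ if there is none. On $[0,T]$ we have $\hat n=n$. The Schauder estimates for parabolic equations and for the Stokes system \cite{LSU,Lieberman,Sol}, applied in turn, give smoothness for $t>0$. The strong maximum principle and Hopf's lemma give $n>0$.
\end{proof}

The next lemma reduces the problem to an integral bound for $n$.

\begin{lemma}[boundedness criterion]\label{L:crit}
Let $m>1$, let $(n,c,u)$ be a regular solution on $[0,T]$, and put $L=\max\{2k_0,\sup_{t\le T}\|n(t)\|_\infty\}$.

{\rm(a)} $\|u(t)\|_\infty+\|\nabla c(t)\|_\infty\le CL^{1/2}$ for $t\le T$.

{\rm(b)} If $r\ge1$, $m-\frac32+\frac r3>0$ and $\sup_{t\le T}\|n(t)\|_r\le S$, then $L\le C_{r,S}$.

{\rm(c)} There is $\tau_0\in(0,1)$, independent of $\ep$ and $T$, such that $n\le3k_0$ for $t\le\min\{T,\tau_0\}$.
\end{lemma}

\begin{proof}
(a) By \eqref{mass}, $\|n\|_{7/4}\le CL^{3/7}$. Lemma \ref{L:lin}(ii) gives $\|u\|_\infty\le CL^{1/2}$. Put $b=\sup_{t\le T}\|\nabla w(t)\|_\infty<\infty$ and let $0<s\le1$. Duhamel's formula for \eqref{w} on $((t-s)_+,t)$ and Lemma \ref{L:lin}(i) yield
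\[
b\le Cs^{-1/2}+Cs^{1/2}\big(L+L^{1/2}b\big).
\]
Taking $s$ to be a small multiple of $1/L$, we get $b\le CL^{1/2}$.

(b) We may assume $L>2k_0$, so that $L=\sup n$. For $k\ge L/2$ put
\[
I(t)=\io(n-k)_+^2,\qquad\mu(k)=\sup_{t\le T}|\{n(\cdot,t)>k\}| ,
\]
and note that $I(0)=0$. On $\{n>k\}$ we have $a(n)\ge C^{-1}L^{m-1}$ and, by (a), $n^2|\nabla c|^2\le CL^3$. Testing the first equation with $(n-k)_+$ gives
\[
I'+C^{-1}L^{m-1}\|\nabla(n-k)_+\|_2^2\le CL^{4-m}\mu(k).
\]
By \eqref{mass} and the Sobolev--Poincar\'e inequality, $I\le C\mu(k)^{2/3}\|\nabla(n-k)_+\|_2^2$. Hence
\begin{equation}\label{twoI}
I\le CL^{5-2m}\mu(k)^{5/3}\qquad\text{and}\qquad I\le CL^{4-m}T\mu(k).
\end{equation}
Also $(k'-k)^2\mu(k')\le\sup I$ for $k'>k$.

We recall Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}. If $\vartheta>0$ and $\mu(k')\le B^2(k'-k)^{-2}\mu(k)^{1+\vartheta}$ whenever $k'>k\ge k_1$, then $\mu$ vanishes at $k_1+C_\vartheta B\mu(k_1)^{\vartheta/2}$. We apply it with $k_1=L/2$. Since $\mu(k)>0$ for $k<L$, the first bound in \eqref{twoI} gives
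\[
L/2\le CL^{\frac52-m}\mu(L/2)^{1/3}\le CL^{\frac52-m}(2S/L)^{r/3}.
\]
This proves (b).

(c) The geometric mean of the bounds in \eqref{twoI} gives $I\le CL^3T^{1/2}\mu(k)^{4/3}$. As before, $L>2k_0$ then implies $L/2\le CL^{3/2}T^{1/4}$, that is, $T\ge C^{-1}L^{-2}$. Apply this on the interval that ends at the first time at which $\|n(t)\|_\infty=3k_0$.
\end{proof}

We now introduce the variables used in the main estimate. For a regular solution, with $a=a(n)$, put
\[
g=P(n)-X(c),\qquad\omega=\frac na,\qquad\sigma=\dot n .
\]
The first equation of \eqref{app} and its boundary condition become
\begin{equation}\label{geq}
\sigma=\nabla\cdot(n\nabla g),\qquad\partial_\nu g|_{\partial\Omega}=0,
\end{equation}
and the chain rule gives
\begin{equation}\label{chain}
\nabla n=\omega\big(\nabla g+\chi(c)\nabla c\big),\qquad\dot g=\frac\sigma\omega-\chi(c)\dot c .
\end{equation}
For $K\ge1$ we call $\Omega_K=\{x\in\Omega: g(x,t)\le2K\}$ the \emph{low-density region}.

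\begin{lemma}\label{L:elem}
Let $1<m\le2$.

{\rm(a)} $\frac12na\le\Phi(n)\le na$ and $\omega\le n^{2-m}$. Moreover $P(s)\le Ca(s)$ for all $s>0$.

{\rm(b)} On $\{g\ge1\}$ we have $n^{m-1}\asymp a\asymp g$, and hence $\omega\asymp g^{\frac{2-m}{m-1}}$. On $\Omega_K$ we have $n\le C_K$.

{\rm(c)} $\displaystyle\io n^{3m-\frac23}\le C+C\io\omega|\nabla g|^4$ and $\displaystyle\|n\|_3^{2m-1}\le C+C\io n|\nabla g|^2$.
\end{lemma}

\begin{proof}
The bounds for $\Phi$ follow from $a\le(sa)'\le ma$, and the bound for $\omega$ from $a(s)\ge ms^{m-1}$. For $s\ge1$ we have $a(s)\asymp s^{m-1}$ and $P(s)\asymp s^{m-1}-1$, while $P(s)<0$ for $s<1$. Together with $g\le P(n)\le g+X_0$, this gives the rest of (a) and (b).

For (c), let $v=\max\{g,1\}^{\frac{3m-2}{4(m-1)}}$. By (b),
\[
v\asymp(1+n)^{\frac{3m-2}4},\qquad|\nabla v|^4\le C\omega|\nabla g|^4 .
\]
By \eqref{mass}, $\|v\|_s\le C$ for $s=\frac4{3m-2}\ge1$. The Gagliardo--Nirenberg inequality therefore gives $\io v^{4+4s/3}\le C(1+\|\nabla v\|_4^4)$, which is the first claim.

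Similarly, $v=\max\{g,1\}^{\frac{2m-1}{2(m-1)}}$ satisfies $v\asymp(1+n)^{m-\frac12}$ and $|\nabla v|^2\le Cn|\nabla g|^2$. By \eqref{mass}, $v\le C$ on at least half of $\Omega$, so $\|v\|_6\le C(1+\|\nabla v\|_2)$. Since $6m-3>3$, the second claim follows.
\end{proof}

\section{Second-order estimates and the proof of Theorem \ref{T}}

Until the proof of Theorem \ref{T}, we assume $1<m\le2$ and fix a regular solution on $[0,T]$. Introduce the derivatives
\[
Z_i=\partial_i-\nu_i\,\nu\cdot\nabla=b_i\cdot\nabla\qquad(i=1,2,3).
\]
They are tangential, since $b_i\cdot\nu=0$ on $\partial\Omega$. Put
\[
y=\dot c-\partial_tc_*,\qquad z_i=Z_iw,\qquad Y=y^2+\sum_{i=1}^3z_i^4 .
\]
Our energy and its dissipation are
\begin{align*}
\cE&=\frac12\io n|\nabla g|^2+\frac12\io y^2+\frac14\sum_{i=1}^3\io z_i^4,\\
\cD&=\io\Big(na|D^2g|^2+\omega|\nabla g|^4+\frac{\sigma^2}\omega\Big).
\end{align*}

\begin{proposition}[key estimate]\label{P}
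Let $1<m\le2$, $0<\tau\le\tau_0$ and $T>\tau$. Then
\[
\cE(t)+\int_t^{\min\{t+1,T\}}\cD(s)\,ds\le C_\tau\qquad\text{for all }t\in[\tau,T].
\]
\end{proposition}

Lemmas \ref{L:rellich}--\ref{L:density} estimate the first part of $\cE$, up to the coupling term
\[
\cN=\io\omega(\nabla c\cdot\nabla g)^2 .
\]
Lemma \ref{L:N} controls $\cN$, and Lemmas \ref{L:y} and \ref{L:z} treat the other two parts of $\cE$. All lower-order terms are collected in
\[
\cR=\io\Big(1+n^q+|D^2c|^2+|\nabla c|^{\frac{14}3}+|u|^{\frac72}+|\nabla u|^{\frac72}\Big),\qquad q=\frac{7m}3,
\]
which is estimated in Lemma \ref{L:R}.

We record two bounds that will be used repeatedly. We have $a\le C(1+n)^{m-1}$, $3m-2\le q$, $|y|\le C(1+n+|D^2c|)$ and $|z_i|\le C(1+|\nabla c|)$. Young's inequality with exponents $\frac73$ and $\frac74$ thus gives
\begin{equation}\label{low1}
\io\Big(\omega+na+na^3+na|\nabla u|^2+(1+|u|+|\nabla u|)^2(1+|\nabla c|)^2+Y\Big)\le C\cR .
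\end{equation}
Since $\omega\le C_K$ on $\Omega_K$, we also have, for every $\delta>0$,
\begin{equation}\label{low2}
\int_{\Omega_K}\omega|\nabla c|^2|\nabla g|^2\le\delta\cD+C_{\delta,K}\cR .
\end{equation}

\begin{lemma}[weighted Rellich identity]\label{L:rellich}
Let $V=\Delta g\,\nabla g-D^2g\,\nabla g$. For every $W\in C^1(\overline\Omega)$,
\[
\io\nabla W\cdot V=\io W\big(|D^2g|^2-(\Delta g)^2\big)+\int_{\partial\Omega}W\,\mathrm{II}(\nabla g,\nabla g),
\]
where $\mathrm{II}(v,v)=v\cdot(v\cdot\nabla)\nu$ is the second fundamental form.
\end{lemma}

\begin{proof}
We have $\dv V=(\Delta g)^2-|D^2g|^2$. By \eqref{geq}, $\nabla g$ is tangent to $\partial\Omega$. As in \cite{Jin26}, we differentiate $\nabla g\cdot\nu=0$ in the direction $\nabla g$ and obtain $V\cdot\nu=-\nu\cdot D^2g\,\nabla g=\mathrm{II}(\nabla g,\nabla g)$ on $\partial\Omega$. Now apply the divergence theorem to $WV$.
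\end{proof}

For $K\ge1$ let $\zeta=\zeta_K\in C^\infty(\mathbb R;[0,1])$ satisfy $\zeta=1$ on $(-\infty,K]$, $\zeta=0$ on $[2K,\infty)$ and $|\zeta'|\le2/K$. We choose the weight
\begin{equation}\label{W}
W=\Phi(\rho),\qquad\rho=P^{-1}\big(g+\zeta(g)X(c)\big).
\end{equation}
Thus $W=\Phi(n)$ where $g\le K$, while outside $\Omega_K$ the weight is a function of $g$ alone.

\begin{lemma}[high/low-density weight]\label{L:weight}
For all sufficiently large $K$, and with $C$ independent of $K$,
\[
\frac14na\le W\le na,\qquad|\nabla W-n\nabla g|\le\frac CK\,n|\nabla g|+Cn|\nabla c|\,\mathbf 1_{\Omega_K}.
\]
\end{lemma}

\begin{proof}
We have $P(n)-P(\rho)=(1-\zeta(g))X(c)\in[0,X_0]$. Hence $\rho\le n$, with equality where $g\le K$. Where $g>K$ we have $P(\rho)>K$, so $a(\rho)\ge K/C$ by Lemma \ref{L:elem}(a). As $a$ is increasing, $a(\rho)\ln(n/\rho)\le P(n)-P(\rho)\le X_0$. Therefore
\[
0\le n-\rho\le\frac CK\,n\qquad\text{everywhere}.
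\]
It follows that $na\ge\Phi(n)\ge W\ge\Phi(n)-(n-\rho)a\ge(\frac12-\frac CK)na$. The second claim follows from
\[
\nabla W=\rho\,\nabla\big(P(\rho)\big)=\rho\big(1+\zeta'(g)X(c)\big)\nabla g+\rho\,\zeta(g)\chi(c)\nabla c .\qedhere
\]
\end{proof}

\begin{lemma}[the density estimate]\label{L:density}
There is $\eta_0>0$, independent of $\ep$ and $T$, such that
\[
\frac12\frac d{dt}\io n|\nabla g|^2+\eta_0\cD\le C\Big(\cN+\io\omega y^2+\cR\Big).
\]
\end{lemma}

\begin{proof}
{\bf Step 1. Basic identities.} Put
\[
H=\sqrt{na}\,D^2g,\qquad\alpha=\operatorname{tr}H,\qquad\beta=\sqrt\omega\,|\nabla g|^2,\qquad\gamma=\sqrt\omega\,\chi(c)\nabla c\cdot\nabla g,\qquad\xi=\frac\sigma{\sqrt\omega}.
\]
Let $h=\nabla g\cdot H\nabla g/|\nabla g|^2$, with $h=0$ where $\nabla g=0$. Then
\[
\cD=\io(|H|^2+\beta^2+\xi^2),\qquad|h|\le|H|,\qquad|\alpha|\le\sqrt3\,|H|,\qquad\|\gamma\|_2^2\le C\cN .
\]
Since $\sqrt{na}\sqrt\omega=n$, we have $h\beta=n\nabla g\cdot D^2g\,\nabla g$ and $(\alpha-h)\beta=n\nabla g\cdot V$. By \eqref{geq} and \eqref{chain},
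\begin{equation}\label{xi}
\xi=\alpha+\beta+\gamma,\qquad\io\xi\beta=\io|\nabla g|^2\,\nabla\cdot(n\nabla g)=-2\io h\beta .
\end{equation}
Thus $\io\beta^2=-\io(\alpha+2h+\gamma)\beta$, which gives $\|\beta\|_2\le4\|H\|_2+\|\gamma\|_2$. Using $\xi=\alpha+\beta+\gamma$ again, we find a constant $C_1$ such that
\begin{equation}\label{DH}
\cD\le C_1\big(\|H\|_2^2+\cN\big).
\end{equation}

{\bf Step 2. The time derivative.} The material derivative of $\partial_ig$ is $\partial_i\dot g-\sum_j\partial_iu_j\,\partial_jg$. Hence, by \eqref{geq}, \eqref{chain} and \eqref{xi},
\begin{align}
\frac12\frac d{dt}\io n|\nabla g|^2
&=\frac12\io\sigma|\nabla g|^2-\io\sigma\dot g-\io n\,\nabla g\cdot(\nabla g\cdot\nabla)u\notag\\
&=-J+\io\chi(c)\sigma\dot c-\io n\,\nabla g\cdot(\nabla g\cdot\nabla)u,\label{dt}
\end{align}
where $J=\io\xi^2+\io h\beta$. Write $\xi^2=\xi\alpha+\xi\beta+\xi\gamma$ and use both identities in \eqref{xi}. This gives
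\[
J=\io\alpha^2+\io(\alpha-h)\beta+\io(\alpha+\xi)\gamma .
\]
The middle term equals $\io n\nabla g\cdot V$. We apply Lemma \ref{L:rellich} with the weight \eqref{W}. With $\theta=W/(na)\in[\frac14,1]$ we obtain
\begin{equation}\label{J}
J=\io\big(\theta|H|^2+(1-\theta)\alpha^2\big)+J_1+J_2+J_3\ge\frac14\|H\|_2^2+J_1+J_2+J_3,
\end{equation}
where
\[
J_1=\io(n\nabla g-\nabla W)\cdot V,\qquad J_2=\int_{\partial\Omega}W\,\mathrm{II}(\nabla g,\nabla g),\qquad J_3=\io(\alpha+\xi)\gamma .
\]

{\bf Step 3. The error terms.} Let $\delta>0$. Since $n|V|\le3|H|\sqrt\omega\,|\nabla g|$, Lemma \ref{L:weight} and \eqref{low2} give
\[
|J_1|\le\frac CK\io|H|\beta+C\int_{\Omega_K}|H|\sqrt\omega\,|\nabla c||\nabla g|\le\Big(\frac CK+\delta\Big)\cD+C_{\delta,K}\cR .
\]
For the boundary term we apply the trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$ to $W|\nabla g|^2$. By Lemma \ref{L:weight},
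\begin{align*}
|J_2|&\le C\io\Big(na|\nabla g|^2+na|\nabla g||D^2g|+n|\nabla g|^3\Big)+C\int_{\Omega_K}n|\nabla c||\nabla g|^2\\
&=C\io\Big((na^3)^{\frac12}\beta+(na^3)^{\frac14}\beta^{\frac12}|H|+(na^3)^{\frac14}\beta^{\frac32}\Big)+C\int_{\Omega_K}\sqrt{na}\,|\nabla c|\beta\\
&\le\delta\cD+C_{\delta,K}\cR .
\end{align*}
In the last line we used Young's inequality, \eqref{low1}, and $na\le C_K$ on $\Omega_K$. Also $|J_3|\le\delta\cD+C_\delta\cN$.

Finally, $|\dot c|\le|y|+C$. By \eqref{low1}, the last two terms of \eqref{dt} are therefore at most
\[
C\io|\xi|\sqrt\omega\,|\dot c|+\io\beta\sqrt{na}\,|\nabla u|\le\delta\cD+C_\delta\io\omega y^2+C_\delta\cR .
\]

{\bf Step 4. Conclusion.} Combining these bounds with \eqref{DH}--\eqref{J}, we get
\[
\frac12\frac d{dt}\io n|\nabla g|^2+\Big(\frac1{4C_1}-\frac CK-4\delta\Big)\cD\le C_{\delta,K}\Big(\cN+\io\omega y^2+\cR\Big).
\]
The constants $C_1$ and $C$ do not depend on $K$ or $\delta$. Choose $K$ large and $\delta$ small.
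\end{proof}

The next lemma is where the boundary layer is dealt with. Its right-hand side contains no normal derivative of $c$ other than those in $\cR$.

\begin{lemma}[the coupling term]\label{L:N}
For every $\delta>0$,
\[
\cN\le\delta\cD+C_\delta\Big(\io\omega Y+\cR\Big).
\]
\end{lemma}

\begin{proof}
Let $K\ge1$, unrelated to the value chosen above, and let $\delta>0$. Throughout $\Omega$,
\[
\nabla c\cdot\nabla g=(\nu\cdot\nabla c)(\nu\cdot\nabla g)+\sum_i(z_i+Z_ic_*)\,\partial_ig .
\]
By Young's inequality, the tangential part satisfies
\[
\io\omega(z_i+Z_ic_*)^2|\nabla g|^2\le\delta\cD+C_\delta\io\omega(z_i^4+1).
\]
The contribution of the normal part on $\Omega_K$ is covered by \eqref{low2}.

To treat the normal part outside $\Omega_K$, put
\[
F=\psi(g)\,\nu\cdot\nabla g,\qquad\psi(s)=\big(1-\zeta_K(s)\big)s^{\frac{2-m}{2(m-1)}},
\]
where $\psi(s)=0$ for $s\le K$. By \eqref{geq}, $F=0$ on $\partial\Omega$. Lemma \ref{L:elem}(b) gives, with $C$ independent of $K$,
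\[
\psi(g)^2\le C\omega,\qquad\psi'(g)^2\le CK^{-2}\omega,\qquad\omega\le C\psi(g)^2\ \text{ outside }\Omega_K .
\]
It therefore suffices to estimate $\io F^2|\nabla c|^2$.

Multiply $\Delta c=\dot c+nf(c)$ by $cF^2$ and integrate. There is no boundary term, and we find
\[
\io F^2|\nabla c|^2+\io ncf(c)F^2=-2\io cF\,\nabla F\cdot\nabla c-\io c\,\dot c\,F^2 .
\]
Since $0\le c\le M$ and $f(c)\ge0$, it follows that
\begin{equation}\label{cacc}
\io F^2|\nabla c|^2\le4M^2\io|\nabla F|^2+2M\io|\dot c|F^2 .
\end{equation}
On $\{g>K\}$ we have $a\ge K/C$, and so $\omega=na/a^2\le CK^{-2}na$. Thus
\[
\io|\nabla F|^2\le C\int_{\{g>K\}}\omega\Big(|D^2g|^2+K^{-2}|\nabla g|^4+|\nabla g|^2\Big)\le\big(CK^{-2}+\delta\big)\cD+C_\delta\cR .
\]
Moreover,
\[
\io|\dot c|F^2\le C\io\omega|\dot c||\nabla g|^2\le\delta\cD+C_\delta\io\omega(y^2+1).
\]
Altogether, $\cN\le C(K^{-2}+\delta)\cD+C_{\delta,K}(\io\omega Y+\cR)$, with $C$ independent of $K$ and $\delta$. Since $K$ and $\delta$ are arbitrary, the lemma follows.
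\end{proof}

\begin{lemma}[the material derivative of the signal]\label{L:y}
For every $\delta>0$,
\[
\frac12\frac d{dt}\io y^2+f_0\io ny^2\le\delta\cD+C_\delta\io\omega y^2+C\cR .
\]
\end{lemma}

\begin{proof}
Let $E=\nabla u+(\nabla u)^T$. Because $\dv u=0$,
\[
(\partial_t+u\cdot\nabla)\Delta c=\Delta\dot c-\nabla\cdot(E\nabla c).
\]
Applying $\partial_t+u\cdot\nabla$ to $\dot c=\Delta c-nf(c)$, we obtain
\begin{equation}\label{yeq}
\dot y=\nabla\cdot(\nabla y-E\nabla c)-nf'(c)y-f(c)\sigma+G_1,\qquad|G_1|\le C(1+n+|u|),
\end{equation}
where $G_1$ collects the terms containing $\partial_tc_*$.

Next we find the boundary conditions for $y=w_t+u\cdot\nabla c$. Since $u=0$ on $\partial\Omega$, \eqref{w} gives $y=0$ on $\Gamma_D$ and
\[
\partial_\nu y=-\kappa y+\partial_\nu u\cdot\nabla c\qquad\text{on }\Gamma_R .
\]
On $\partial\Omega$ we have $\partial_ju_i=\nu_j\partial_\nu u_i$, and hence $\nu\cdot\partial_\nu u=\dv u=0$. This implies $\nu\cdot E\nabla c=\partial_\nu u\cdot\nabla c$. Therefore $(\nabla y-E\nabla c)\cdot\nu=-\kappa y$ on $\Gamma_R$.

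Testing \eqref{yeq} with $y$ now yields
\[
\frac12\frac d{dt}\io y^2+\io|\nabla y|^2+\int_{\Gamma_R}\kappa y^2+f_0\io ny^2\le\io|E||\nabla c||\nabla y|+C\io|\sigma||y|+\io|G_1||y| .
\]
The mixed term satisfies $C|\sigma||y|\le\delta\sigma^2/\omega+C_\delta\omega y^2$. By \eqref{low1}, the other two terms on the right are together at most $\io|\nabla y|^2+C\cR$.
\end{proof}

\begin{lemma}[the tangential derivatives of the signal]\label{L:z}
For every $\delta>0$,
\[
\sum_{i=1}^3\Big(\frac14\frac d{dt}\io z_i^4+\frac{f_0}2\io nz_i^4\Big)\le\delta\cD+C_\delta\io\omega Y+C\cR .
\]
\end{lemma}

\begin{proof}
Applying $Z_i$ to \eqref{w} gives
\begin{equation}\label{zeq}
\dot z_i=\Delta z_i-nf'(c)(z_i+Z_ic_*)-f(c)Z_in+G_{2,i},
\end{equation}
where $G_{2,i}=[Z_i,\Delta]w+[u\cdot\nabla,Z_i]w+Z_iG$. We have
\[
|G_{2,i}|\le C|D^2c|+C(1+|u|+|\nabla u|)(1+|\nabla c|),
\]
so $\io G_{2,i}^2\le C\cR$ by \eqref{low1}. Testing \eqref{zeq} with $z_i^3$, we obtain
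\begin{align}
\frac14\frac d{dt}\io z_i^4&+3\io z_i^2|\nabla z_i|^2+f_0\io nz_i^4\notag\\
&\le\int_{\partial\Omega}z_i^3\partial_\nu z_i+\io|z_i|^3|G_{2,i}|+C\io|z_i|^3\big(n+|Z_in|\big).\label{ztest}
\end{align}
We estimate the three terms on the right in turn.

On $\Gamma_D$ we have $z_i=0$. On $\Gamma_R$ we apply the tangential derivative $Z_i$ to $\nu\cdot\nabla w+\kappa w=0$ and find $|\partial_\nu z_i|\le C(1+|\nabla w|)$. There $(z_1,z_2,z_3)$ is the tangential gradient of $w$, and $|\partial_\nu w|\le C$. The trace embedding therefore gives
\[
\sum_i\int_{\partial\Omega}z_i^3\partial_\nu z_i\le C+C\sum_i\int_{\partial\Omega}z_i^4\le\sum_i\io z_i^2|\nabla z_i|^2+C\cR .
\]

Since $b_i\cdot\nu=0$ on $\partial\Omega$ and $w$ is bounded,
\[
\io z_i^6=-\io w\,\dv(z_i^5b_i)\le C\io\big(z_i^4|\nabla z_i|+|z_i|^5\big).
\]
Hence $\io z_i^6\le C\io z_i^2|\nabla z_i|^2+C$, and consequently
\[
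\io|z_i|^3|G_{2,i}|\le\io z_i^2|\nabla z_i|^2+C\cR .
\]

Finally, \eqref{chain} gives $|Z_in|\le C\omega(|\nabla g|+|z_i|+1)$. By Young's inequality,
\[
C|z_i|^3\big(n+|Z_in|\big)\le\frac{f_0}2nz_i^4+\frac\delta3\omega|\nabla g|^4+C_\delta\omega z_i^4+C(n+\omega).
\]
Insert these bounds into \eqref{ztest} and sum over $i$.
\end{proof}

\begin{lemma}[the lower-order terms]\label{L:R}
Let $\lambda=\lambda_q$ be as in Lemma \ref{L:lin}{\rm(iii)}. For $0<t\le T$,
\[
\int_0^te^{\lambda s}\cR\,ds\le Ce^{\lambda t}+C\int_0^te^{\lambda s}\|n\|_q^q\,ds .
\]
\end{lemma}

\begin{proof}
Denote the right-hand side, for a generic $C$, by $\Lambda$. By Lemma \ref{L:lin}(iii),
\[
\int_0^te^{\lambda s}\|u\|_{W^{2,q}}^q\,ds\le\Lambda .
\]
By \eqref{mass} and Lemma \ref{L:lin}(ii), $\|u\|_\ell\le C_\ell$ for each $\ell<3$. Define $\ell$ by $\frac1\ell=\frac{25}{21}-\frac6{7m}$; then $1<\ell<3$ because $1<m\le2$. The Gagliardo--Nirenberg inequalities
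\begin{gather*}
\|\nabla u\|_{7/2}\le C\|u\|_{W^{2,q}}^{2/3}\|u\|_\ell^{1/3},\\
\|u\|_{2q}^2\le C\|u\|_{W^{2,q}}\|u\|_{3/2},\qquad\|\nabla w\|_{2q}^2\le C\|w\|_{W^{2,q}}\|w\|_\infty
\end{gather*}
and the fact that $q>\frac73$ show that
\begin{equation}\label{GN}
\|\nabla u\|_{7/2}^{7/2}+\|u\|_{2q}^{2q}\le C\big(1+\|u\|_{W^{2,q}}^q\big),\qquad\|\nabla w\|_{2q}^{2q}\le C\|w\|_{W^{2,q}}^q .
\end{equation}

Write \eqref{w} as $w_t+(1-\Delta_B)w=w-nf(c)+G-u\cdot\nabla w$. By \eqref{GN}, for any $\delta>0$ the $q$-th power of the $L^q$ norm of the right-hand side is at most
\[
\delta\|w\|_{W^{2,q}}^q+C_\delta\big(1+\|n\|_q^q+\|u\|_{W^{2,q}}^q\big).
\]
Lemma \ref{L:lin}(iii), with $\delta$ small, gives $\int_0^te^{\lambda s}\|w\|_{W^{2,q}}^q\,ds\le\Lambda$. Since $2q>\frac{14}3$, \eqref{GN} also shows that
\[
\cR\le C\big(1+\|n\|_q^q+\|u\|_{W^{2,q}}^q+\|w\|_{W^{2,q}}^q\big),
\]
and the lemma follows.
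\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P}]
Add the inequalities of Lemmas \ref{L:density}, \ref{L:y} and \ref{L:z}, and estimate $\cN$ by Lemma \ref{L:N}. If each $\delta$ is chosen small enough, we obtain a constant $C_2$ such that
\[
\cE'+\frac{\eta_0}2\cD+\frac{f_0}2\io nY\le C_2\io\omega Y+C\cR .
\]
Since $\omega\le n^{2-m}$ and $m>1$, we have $C_2\omega\le\frac{f_0}2n+C$. In view of \eqref{low1}, the first term on the right is thus at most $\frac{f_0}2\io nY+C\cR$. Moreover $n|\nabla g|^2=\sqrt{na}\,\sqrt\omega\,|\nabla g|^2$, so \eqref{low1} also gives $\cE\le\frac{\eta_0}4\cD+C\cR$. As $\lambda\le1$, we conclude that
\begin{equation}\label{ode}
\cE'+\lambda\cE+\frac{\eta_0}4\cD\le C\cR\qquad\text{on }(0,T].
\end{equation}

Next we find a time at which $\cE$ is controlled. On $[0,\tau]$ we have $n\le3k_0$ and $|\nabla c|\le C$, by Lemma \ref{L:crit}. The function $\Pi(s)=\int_1^sP$ satisfies $0\le\Pi\le C$ on $[0,3k_0]$, because $|P(s)|\le C|\ln s|$ there. By \eqref{geq},
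\[
\frac d{dt}\io\Pi(n)=-\io n\nabla g\cdot\big(\nabla g+\chi(c)\nabla c\big)\le-\frac12\io n|\nabla g|^2+C\qquad\text{on }(0,\tau).
\]
Also $\int_0^\tau\io Y\le C\int_0^\tau\cR\le C$ by Lemma \ref{L:R}. Hence $\int_0^\tau\cE\le C$, and there is $t_1\in(0,\tau)$ with $\cE(t_1)\le C/\tau$.

Multiply \eqref{ode} by $e^{\lambda t}$ and integrate from $t_1$. Using Lemma \ref{L:R} and the bound $n\le3k_0$ on $[0,t_1]$, we get
\[
e^{\lambda t}\cE(t)+\frac{\eta_0}4\int_{t_1}^te^{\lambda s}\cD\,ds\le C_\tau e^{\lambda t}+C_3\int_{t_1}^te^{\lambda s}\|n\|_q^q\,ds .
\]
Because $m>1$, we have $q=\frac{7m}3<3m-\frac23$. Lemma \ref{L:elem}(c) and Young's inequality therefore give $C_3\|n\|_q^q\le\frac{\eta_0}8\cD+C$. Consequently
\[
\cE(t)+\frac{\eta_0}8\int_{t_1}^te^{-\lambda(t-s)}\cD\,ds\le C_\tau\qquad\text{for }t_1\le t\le T,
\]
which implies the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T}]
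{\bf Step 1. The uniform bound for the density.} Consider any regular solution on any interval $[0,T]$. If $m>\frac76$, then \eqref{mass} and Lemma \ref{L:crit}(b) with $r=1$ bound $n$.

If $1<m\le\frac76$, then $n\le3k_0$ for $t\le\tau_0$ by Lemma \ref{L:crit}(c). For later times, Proposition \ref{P} with $\tau=\tau_0$ and Lemma \ref{L:elem}(c) give $\|n(t)\|_3\le C$. Hence Lemma \ref{L:crit}(b) applies with $r=3$.

In both cases $n\le C_*$, with $C_*$ independent of $\ep$ and $T$. We apply Lemma \ref{L:ex} with $R>\max\{C_*,k_0\}$ and $T_0=1/\ep$. The value $R$ cannot be reached, so we obtain regular solutions $(n_\ep,c_\ep,u_\ep)$ on $[0,1/\ep]$ with $n_\ep\le C_*$.

\medskip
{\bf Step 2. Further uniform estimates.} By Lemma \ref{L:crit}(a), $u_\ep$ and $\nabla c_\ep$ are uniformly bounded. Lemma \ref{L:lin}(iii) then bounds $(c_\ep,u_\ep)$ in $W^{2,1}_r(Q_1(t))$, and hence $\nabla\pi_\ep$ in $L^r(Q_1(t))$, uniformly in $\ep$ and $t\le1/\ep-1$. Taking $r>5$ shows that $\nabla u_\ep$ is bounded too.

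Testing the first equation with $\Phi(n_\ep)$ gives
\[
\frac d{dt}\io\int_0^{n_\ep}\Phi(s)\,ds+\frac12\io|\nabla\Phi(n_\ep)|^2\le C .
\]
Thus $\nabla\Phi(n_\ep)$ is uniformly bounded in $L^2(Q_1(t))$. By the equation, $\partial_tn_\ep$ is uniformly bounded in $L^2(t,t+1;H^1(\Omega)^*)$.

Now let $m\le2$ and $t\ge\tau$, where we may assume $\tau\le\tau_0$. Then $\omega\le C$, and \eqref{chain} gives
\[
\sigma^2+|\nabla n_\ep|^4\le C\Big(\frac{\sigma^2}\omega+\omega|\nabla g|^4+1\Big),\qquad|\nabla n_\ep^{m-\frac12}|^2\le C\big(n_\ep|\nabla g|^2+1\big).
\]
Moreover $\partial_tn_\ep=\sigma-u_\ep\cdot\nabla n_\ep$ and $\Delta\Phi(n_\ep)=\sigma+\nabla\cdot(n_\ep\chi(c_\ep)\nabla c_\ep)$. Proposition \ref{P} therefore yields \eqref{T3} for $n_\ep$, with $\Phi(n_\ep)$ in place of $n^m$, uniformly in $\ep$.

\medskip
{\bf Step 3. The limit $\ep\to0$.} By Step 2 and a diagonal argument, there is a sequence $\ep\to0$ along which, for every $T>0$,
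\begin{align*}
&(c_\ep,u_\ep)\to(c,u)&&\text{weakly in }W^{2,1}_r(\Omega\times(0,T))\text{ and in }C([0,T];C^1(\overline\Omega)),\\
&\nabla\pi_\ep\to\nabla\pi&&\text{weakly in }L^r(\Omega\times(0,T)),\\
&n_\ep\to n&&\text{weakly-$*$ in }L^\infty(\Omega\times(0,T))\text{ and in }C([0,T];H^1(\Omega)^*).
\end{align*}
Since $\Phi(n_\ep)$ is bounded in $L^2(0,T;H^1(\Omega))$, the last convergence gives
\[
\int_0^T\!\!\io\Phi(n_\ep)(n_\ep-n)\to0 .
\]
Also $\Phi(n_\ep)-n_\ep^m\to0$ uniformly. It follows that
\[
\int_0^T\!\!\io|n_\ep-n|^{m+1}\le\int_0^T\!\!\io(n_\ep^m-n^m)(n_\ep-n)\to0 .
\]
Hence $n_\ep\to n$ in $L^r(\Omega\times(0,T))$ for every $r<\infty$, and $\Phi(n_\ep)\to n^m$ weakly in $L^2(0,T;H^1(\Omega))$.

We can now pass to the limit in \eqref{app}. This gives \eqref{weak}, the equations and the initial and boundary conditions for $c$ and $u$, and conservation of mass. The function $n$ is bounded and continuous in time with values in $H^1(\Omega)^*$, so it is weakly-$*$ continuous. Estimates \eqref{T1}--\eqref{T3} are inherited from Steps 1 and 2 by lower semicontinuity of the norms.
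\end{proof}

\end{document}
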